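\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wG}{\tilde{G}}
\newcommand{\wK}{\tilde{K}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\pf}{\noindent{\em Proof :} }
\newcommand{\fin}{\ $\Box$\par\medskip}

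\begin{document}

\title{Horn problem for arbitrary real reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the projection of coadjoint orbits for any pair of real reductive groups, with no Hermitian or properness assumption. For all orbits, the answer is governed by an explicit finite arrangement of rational walls. For strongly elliptic orbits, convexity holds on each connected component and fails globally. For closed orbits, we give a criterion in terms of the maximal compact subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the projection of coadjoint orbits from a real reductive group to a reductive subgroup.

Let $G\subset\wG$ be connected real reductive groups, with maximal compact subgroups $K\subset\wK$ (see the conventions below). We identify the Lie algebras with their duals and denote by $\pi:\tilde\g\to\g$ the projection. The question is to decide when $Gx\subset\pi(\wG\tilde x)$, that is, when
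$$
M(\tilde x,x):=\wG\tilde x\cap\pi^{-1}(Gx)
$$
is non-empty. Horn's problem on sums of orbits is the case $\wG=G^s$. For $\tilde\Ch\subset\tilde\g$ and $\Ch\subset\g$, put
$$
\Pi(\tilde\Ch,\Ch):=\{(\tilde x,x)\in\tilde\Ch\times\Ch\,;\ Gx\subset\pi(\wG\tilde x)\}.
$$
The compact case is classical \cite{Kirwan,BS,Ressayre}.

\begin{theo}\label{theo:compact}
If $\wG$ is compact and $\tilde\Ch,\Ch$ are Weyl chambers, then $\Pi(\tilde\Ch,\Ch)$ is a convex rational polyhedral cone.
\end{theo}

Paradan \cite{Paradan} extended it to one family of orbits of non-compact groups.

\begin{theo}\label{theo:paradan}
Let $G/K\subset\wG/\wK$ be Hermitian symmetric spaces whose complex structures are defined by the same element of $\kk$, and let $\mathfrak q$ be the normal space at the origin. Let $\tilde\Ch,\Ch$ be the holomorphic chambers. Then $\Pi(\tilde\Ch,\Ch)$ is a closed convex cone of $\tilde\Ch\times\Ch$. Its slice over $\tilde\mu$ is the Kirwan polyhedron of the $K$-manifold $\wK\tilde\mu\times\overline{\mathfrak q}$.
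\end{theo}

In both theorems the orbits are elliptic and $\pi$ is proper on them. We remove these hypotheses, together with the Hermitian one.

Fix Cartan subalgebras $\tilde\cc\subset\tilde\g$ and $\cc\subset\g$, stable under the Cartan involution. No inclusion between them is required. The weights of $\tilde\g_\C$ cut $\cc_\R:=i(\cc\cap\kk)\oplus(\cc\cap\p)$ into finitely many relatively open cones. Choose a {\em system of edges} $\Gamma\subset\cc_\R$, meaning a finite set of rational vectors that contains generators of the closure of each cone.

\begin{defi}\label{defi:walls}
The {\em wall forms} on $\tilde\cc\times\cc$ are the roots of $\tilde\g$ and of $\g$, and the forms
$$
(\tilde z,z)\mapsto b(\tilde z,\tilde\gamma')-b(z,\gamma'),\qquad
\gamma\in\Gamma,\quad\tilde\gamma'\in\wG_\C\gamma\cap\tilde\cc_\C,\quad\gamma'\in G_\C\gamma\cap\cc_\C,
$$
where $b$ is the trace form. A {\em stratum} is a maximal set of points at which exactly the same wall forms vanish. A {\em cell} is a connected component of a stratum.
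\end{defi}

The wall forms are complex valued and finite in number. So there are finitely many cells, each a finite union of relatively open rational polyhedral cones. Up to conjugation there are finitely many choices of $\tilde\cc$ and $\cc$. By the Jordan decomposition, our first result therefore divides {\em all} pairs of orbits into finitely many piecewise linear families, on each of which the answer is constant.

\medskip
\noindent{\bf Theorem A.} {\em Let $(\tilde z,z)$ and $(\tilde z',z')$ belong to the same cell. Let $\tilde n\in\tilde\g$ and $n\in\g$ be nilpotent elements commuting with $\tilde z$ and $z$ respectively. Then $M(\tilde z+\tilde n,z+n)$ and $M(\tilde z'+\tilde n,z'+n)$ are homeomorphic. In particular, the set
$$
\{(\tilde z,z)\in\tilde\cc\times\cc\,;\ [\tilde z,\tilde n]=0,\ [z,n]=0,\ G(z+n)\subset\pi(\wG(\tilde z+\tilde n))\}
$$
is a union of cells, and so is $\Pi(\tilde\cc,\cc)$.}
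\medskip

We turn to convexity. Suppose that both groups have compact Cartan subalgebras $\tilde\tg\subset\tilde\kk$ and $\tg\subset\kk$. Remove the kernels of the non-compact roots from a closed Weyl chamber of $K$, and call the connected components of what remains the {\em chambers} of $G$. They parametrize the strongly elliptic orbits. Given any chambers $\tilde\Ch$ and $\Ch$, let
$$
\pp:\ \wG\tilde\Ch\cap\pi^{-1}(G\Ch)\longrightarrow\tilde\Ch\times\Ch
$$
record the orbits of $\tilde X$ and of $\pi(\tilde X)$. Its image is $\Pi(\tilde\Ch,\Ch)$.

\medskip
\noindent{\bf Theorem B.} {\em The open set $\wG\tilde\Ch\cap\pi^{-1}(G\Ch)$ has finitely many connected components. For each component $\Omega$:
\begin{itemize}
\item $\pp(\Omega)$ is the intersection of $\tilde\Ch\times\Ch$ with a closed convex rational polyhedral cone;
\item the fibres of $\pp\vert_\Omega$ are connected.
\end{itemize}}

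In the setting of Theorem \ref{theo:paradan}, $\pi$ maps the connected set $\wG\tilde\Ch$ into $G\Ch$. There is then a single component, and we recover Paradan's convexity theorem. In general one has to pass to components: $\Pi(\tilde\Ch,\Ch)$ can fail to be convex already for $U(1,1)\subset U(2,1)$ (see \S\ref{sec:examples}).

Our third result decides which closed orbits occur. Such an orbit contains a point $x=\mu+\nu$ with $\mu\in\kk$, $\nu\in\p$ and $[\mu,\nu]=0$. Let $K^\mu_\C$ be the centralizer of $\mu$ in $K_\C$, and put
$$
V^-(x):=K_\C^\mu\,\nu+\p_\C^{\,i\mu<0},\qquad V^+(x):=K_\C^\mu\,\nu+\p_\C^{\,i\mu>0}.
$$

\medskip
\noindent{\bf Theorem C.} {\em Let $G\subset\wG$ be any real reductive pair, and let $\tilde x=\tilde\mu+\tilde\nu$ and $x=\mu+\nu$ be as above. Then $Gx\subset\pi(\wG\tilde x)$ if and only if there exist $\tilde k\in\wK$ and $\beta\in\tilde k\cdot V^-(\tilde x)$ such that
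$$
\pi(\beta)\in V^+(x)\qquad\mbox{and}\qquad
\mu=\pi\Big(\tilde k\cdot\tilde\mu+\tfrac i2[\beta,\beta^*]\Big)+\tfrac i2[\pi(\beta),\pi(\beta)^*].
$$}

For holomorphic chambers, $V^-(\tilde x)$ and $V^+(x)$ are eigenspaces of the complex structure with opposite eigenvalues. The first condition then reads $\pi(\beta)=0$, so $\beta$ runs over a copy of $\mathfrak q$, and we obtain the last assertion of Theorem \ref{theo:paradan}. In \S\ref{sec:inequalities} we translate Theorem C into linear inequalities. These involve only the elliptic parts $\tilde\mu$ and $\mu$.

\medskip
\noindent{\bf Corollary D.} {\em Whether a point belongs to $\Pi(\tilde\cc,\cc)$ depends only on its stratum and on the signs of the imaginary parts of the wall forms at this point.}
\medskip

Theorem C is not proved here for non-closed orbits, and we do not claim that our inequalities are irredundant. We end with some comments on earlier work.

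\begin{enumerate}
\item[$-$] Convexity for non-compact groups under properness assumptions is due to Weinstein \cite{Weinstein}; see also \cite{HNP}. The case $G=\wK$ of Theorem \ref{theo:paradan} is due to Deltour \cite{Deltour}. Theorem B is proved by the local-to-global method of \cite{HNP,Sjamaar,Knop,BK}. The new ingredient, which replaces properness in Theorems A and B, is Proposition \ref{prop:radial}.

\item[$-$] The multiplicative Horn problem for elliptic classes of $PU(n,1)$ is solved by a finite union of polytopes, by a theorem of Marc-Zwecker \cite{MZ}. Sums of conjugacy classes of $\mathfrak{gl}_n(\C)$ were studied by Crawley-Boevey \cite{CB}.

\item[$-$] Theorem C relies on Nahm's equations, whose link with adjoint orbits comes from \cite{Kronheimer,Biquard}. The two readings of their real form in \S\ref{sec:newton} are Vergne's \cite{Vergne} for nilpotent orbits; see Bielawski \cite{Bielawski} for other orbits. The variational method goes back to Donaldson \cite{Donaldson}. We add a free boundary condition along the subgroup and relate it to semistability. A related correspondence for polygons in $\mathfrak{su}(1,1)$ appears in \cite{BFGM}.
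\end{enumerate}

\subsection*{Notations}

A {\em real reductive group} is the identity component $G$ of an algebraic subgroup of $GL_N(\R)$ stable under transposition. By a theorem of Mostow, every pair of reductive real algebraic groups can be put in this form. The groups of \cite{Paradan} have compact centres, so they are of this form modulo a finite central subgroup.

We write $K=G\cap O(N)$ and $\g=\kk\oplus\p$, and we denote by $G_\C,K_\C$ the connected complexifications. We put $b(X,Y)={\rm Tr}(XY)$ and $(X,Y)={\rm Re\,Tr}(XY^*)$, with norm $\|X\|$. The projection $\pi$ is orthogonal for both forms, and is extended $\C$-linearly. We write $g\cdot X=gXg^{-1}$. The spectral radius of $X$ is $\rho(X)$. A semisimple matrix is {\em rational} if its eigenvalues lie in $\mathbb Q(i)$. For Hermitian $\gamma$, the symbol $E^{\gamma<0}$ denotes the sum of the eigenspaces of $\ad\gamma$ in $E$ with negative eigenvalue, and similarly for the other signs.

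\section{The sets $M(x)$: first properties}

\subsection{The shifting trick}\label{sec:shift}

Embed $G$ diagonally in $\wG\times G$. The orthogonal complement of its Lie algebra is $\{(\tilde X,-\pi(\tilde X))\}$. It meets the orbit of $(\tilde x,-x)$ in a copy of $M(\tilde x,x)$.

We therefore change notation. Until the end of \S\ref{sec:inequalities}, $H\subset G$ is a pair of real reductive groups, $\g=\h\oplus\m$ is the orthogonal decomposition, $\pi_\h$ is the projection on $\h_\C$, and
$$
M(x):=Gx\cap\m.
$$
Let $\cc_H\subset\h$ and $\cc\subset\g$ be Cartan subalgebras stable under transposition. Let $\Gamma\subset(\cc_H)_\R$ be a system of edges for the weights of $\g_\C$. The wall forms on $\cc$ are the roots and the forms $b(\cdot,\gamma')$ with $\gamma'\in G_\C\Gamma\cap\cc_\C$. They are imaginary on $\cc\cap\kk$ and real on $\cc\cap\p$. For the diagonal pair they give back Definition \ref{defi:walls}.

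\subsection{Minimal vectors}

As in \cite{RS}, we call $X_0\in\m$ {\em minimal} if $([\xi,X_0],X_0)=0$ for all $\xi\in\h$. Its centralizer $\h_0\subset\h$ is then stable under transposition, because
$$
\|[\xi,X_0]\|^2-\|[\xi^*,X_0]\|^2=([[\xi^*,\xi],X_0],X_0)=0.
$$
Consider the orthogonal decompositions $\h=\h_0\oplus\h_1$ and $\m=[\h,X_0]\oplus\w$ for the scalar product. The space $\w$ is $\h_0$-stable, and $(\xi,w)\mapsto e^\xi\cdot(X_0+w)$ is a local diffeomorphism $\h_1\times\w\to\m$ at the origin.

\begin{lem}\label{lem:extension}
Let $\psi$ be a smooth $\g$-valued map, defined near a minimal $X_0$ in $\m$, such that $d\psi_X([\xi,X])=[\xi,\psi(X)]$ for $\xi\in\h$. Let $\lambda_w\in\w^*$ depend smoothly on small $w\in\w$ and satisfy
$$
\lambda_w([\xi,w])=b(\psi(X_0+w),\xi),\qquad\forall\xi\in\h_0.
$$
Then there is a smooth $\m$-valued map $\eta$ near $X_0$ such that $\psi(X)+[\eta(X),X]\in\m$ and $b(\eta(X_0),\cdot)\vert_\w=\lambda_0$.
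\end{lem}

\pf The first requirement means that
\begin{equation}\label{eq:eta}
b(\eta(X),[\xi,X])=b(\psi(X),\xi),\qquad\forall\xi\in\h.
\end{equation}
Let $X=X_0+w$ with $w$ small. Then $\xi\mapsto[\xi,X]$ is injective on $\h_1$, and $\m=[\h_1,X]\oplus\w$. Since $b$ is non-degenerate on $\m$, we may define $\eta(X)\in\m$ by imposing (\ref{eq:eta}) for $\xi\in\h_1$, together with $b(\eta(X),\cdot)\vert_\w=\lambda_w$. For $\xi\in\h_0$ we have $[\xi,X]=[\xi,w]\in\w$, so (\ref{eq:eta}) holds by hypothesis. Finally, set $\eta(e^\xi\cdot X)=e^\xi\cdot\eta(X)$ for small $\xi\in\h_1$.\fin

\subsection{A radial vector field}

\begin{prop}\label{prop:radial}
There exist $\kappa>0$ and a smooth $\g$-valued map $\eta_\infty$ on the open set $\m_\infty=\{X\in\m\,;\ \|X\|>\kappa\rho(X)\}$ such that $\mathcal E(X):=[\eta_\infty(X),X]$ satisfies
$$
\mathcal E(X)\in\m\qquad\mbox{and}\qquad(\mathcal E(X),X)=\|X\|^2.
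$$
\end{prop}

\pf Let $e\in\m$ be nilpotent of norm $1$. We first find a smooth $\eta$ near $e$ with $[\eta(X),X]\in\m$ and $([\eta(e),e],e)\neq0$. If $e$ is not minimal, a constant $\eta\in\h$ works.

Suppose that $X_0=e$ is minimal. By the Jacobson--Morozov theorem, there is $h\in\g$ with $[h,e]=e$. Since $\h_0$ is stable under transposition, $\g=\g^{\h_0}\oplus[\h_0,\g]$. Both summands are preserved by $\ad e$, so we may assume that $[\h_0,h]=0$. Lemma \ref{lem:extension} then applies with $\psi=0$ and $\lambda_w=b(h,\cdot)\vert_\w$. The element $\eta(e)-h$ is $b$-orthogonal to $\w$. It is also $b$-orthogonal to $[\h,e]$, since $[\eta(e)-h,e]\in\m$. Hence it lies in $\h$, and minimality gives $([\eta(e),e],e)=([h,e],e)=1$.

Multiply these local maps by functions so that $([\eta(X),X],X)=\|X\|^2$. A partition of unity glues them on a neighbourhood of $\{\rho=0\}$ in the unit sphere of $\m$. By compactness, this neighbourhood contains $\{\rho<1/\kappa\}$ for some $\kappa$. Extend the resulting map by homogeneity of degree $0$.\fin

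\begin{coro}\label{coro:retract}
If $a>\kappa\rho(x)$, then $M(x)$ retracts by deformation onto its intersection with the ball $B_a=\{\|X\|\leq a\}$.
\end{coro}

\pf An integral curve $X(t)$ of $-\mathcal E$ stays in $\m$ and in one $G$-orbit, and $\|X(t)\|=e^{-t}\|X(0)\|$. If it starts in $M(x)\setminus B_a$, it remains in a compact subset of $\m_\infty$ until it reaches $B_a$. We stop it at that time.\fin

\subsection{Moving the semisimple part}\label{sec:moving}

Let $z_t=z+tv$, $t\in[0,1]$, be a segment contained in a cell of $\cc$. The $z_t$ all have the same centralizer $\lv\subset\g$, and $v$ is central in $\lv$. Their stabilizers in $G_\C$ are connected, so they all equal one group $L_\C$. The group $L=G\cap L_\C$ fixes $v$.

Let $\lv^\circ$ be the set of $y\in\lv$ such that $\ad y$ is invertible on $\g/\lv$. On $G\times_L\lv^\circ$ we have two $G$-equivariant maps to $\g$:
$$
j[g,y]=g\cdot y,\qquad\psi[g,y]=g\cdot v.
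$$
The first is a local diffeomorphism, so $\hat\m:=j^{-1}(\m)$ is a manifold. It contains the closed $H$-stable subset
$$
E:=\{[g,z_t+n]\in\hat\m\,;\ t\in[0,1],\ n\in\lv\mbox{ nilpotent}\}.
$$

\begin{lem}\label{lem:proper}
The map $j:E\to\m$ is proper.
\end{lem}

\pf Suppose that $X_k=g_k\cdot(z_{t_k}+n_k)\to X$ and $t_k\to t$. Then $\ad X$ and $\ad z_t$ have the same characteristic polynomial. Hence the generalized kernels $g_k\cdot\lv$ of $\ad X_k$ converge to that of $\ad X$, which is the centralizer $\lv'$ of the semisimple part of $X$.

If $g_k\cdot z$ were unbounded, a subsequence of $g_k\cdot z/\|g_k\cdot z\|$ would converge to a non-zero nilpotent matrix in the centre of $\lv'$. This is impossible, since that centre lies in a Cartan subalgebra. So $g_k\cdot z$ is bounded in the closed orbit $Gz\simeq G/L$. After changing representatives and passing to a subsequence, $g_k$ converges, and then so does $n_k$.\fin

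The walls enter through the next lemma.

\begin{lem}\label{lem:wall}
Let $[g,z_t+n]\in E$, and suppose that its image $X_0$ is minimal. Then $b(g\cdot v,\h_0)=0$.
\end{lem}

\pf The algebra $(\h_0)_\C$ is spanned by Hermitian matrices, and each of these is $H_\C$-conjugate to some $\zeta\in(\cc_H)_\R$. Now $\zeta$ is a combination of elements of $\Gamma$ lying in the closure of its cone. Their centralizers in $\g_\C$ contain that of $\zeta$. Thus $(\h_0)_\C$ is spanned by elements $\xi\in H_\C\Gamma$ that commute with $X_0$.

For such a $\xi$, the element $\xi'=g^{-1}\cdot\xi$ commutes with $z_t$ and with $n$. Hence $b(n,\xi')=0$ and $b(z_t,\xi')=b(X_0,\xi)=0$. Being semisimple, $\xi'\in\lv_\C$ is $L_\C$-conjugate to some $\gamma'\in\cc_\C$. As $L_\C$ fixes $z_t$, the wall form $b(\cdot,\gamma')$ vanishes at $z_t$, hence on the whole cell. Therefore $b(g\cdot v,\xi)=b(v,\gamma')=0$.\fin

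\begin{prop}\label{prop:lift}
On a neighbourhood of $E$ in $\hat\m$, there is a smooth $\g$-valued map $\eta$ such that $\psi+[\eta,j]$ takes its values in $\m$.
\end{prop}

\pf The condition is affine in $\eta$, so by a partition of unity it suffices to work near one point $\hat X\in E$. By Lemma \ref{lem:proper}, $\|j\|$ attains its minimum on the closure of $H\hat X$, at a point whose image $X_0$ is minimal. A solution near this point gives, after translation by an element of $H$, a solution near $\hat X$. So we may assume that $j(\hat X)=X_0$, and view $\psi$ as a map from a neighbourhood of $X_0$ in $\m$ to $Gv$.

Let $\omega$ be the pull-back by $\psi$ of the Kirillov--Kostant--Souriau form of $Gv$, normalized so that $\omega_X([\xi,X],u)=b(d\psi_X(u),\xi)$ for $\xi\in\h$. For $\xi\in\h_0$, Lemma \ref{lem:wall} gives $b(\psi(X_0),\xi)=0$. Hence
$$
b(\psi(X_0+w),\xi)=\int_0^1b(d\psi_{X_0+sw}(w),\xi)\,ds=\int_0^1s\,\omega_{X_0+sw}([\xi,w],w)\,ds.
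$$
We conclude by Lemma \ref{lem:extension}, with $\lambda_w=\int_0^1s\,\omega_{X_0+sw}(\cdot,w)\,ds$.\fin

\section{Nahm's equations and semistability}

This section is not needed for Theorems A and B.

\subsection{Two Newton equations}\label{sec:newton}

Let $K_H=K\cap H$. We treat two cases at once:
$$
(R,R',\s)=(G,H,\p),\ v\in\g,\qquad\mbox{or}\qquad(R,R',\s)=(K_\C,(K_H)_\C,i\kk),\ v\in\p_\C.
$$
The space $\X=K\backslash R$ is a Hadamard manifold, with origin $o$ and distance $d$. The submanifold $\X'=oR'$ is closed and totally geodesic. The function $U(Kg)=\frac14\|g\cdot v\|^2$ is convex on $\X$.

A curve $c$ in $\X$ has a lift $g(t)$ such that $S=\dot gg^{-1}\in\s$, unique up to a constant factor in $K$. Put $Y=g\cdot v$. In the frame given by $g$, the velocity of $c$ is $S$ and its covariant acceleration is $\dot S$. The gradient of $U$ is $\frac12[Y,Y^*]$, because
\begin{equation}\label{eq:moment}
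([\xi,Y],Y)=(\xi,[Y,Y^*]),\qquad\forall\xi\in{\rm Lie}(R).
\end{equation}
So Newton's equation $\ddot c=\nabla U$ reads
\begin{equation}\label{eq:N}
\dot Y=[S,Y],\qquad\dot S=\tfrac12[Y,Y^*].
\end{equation}
The quantity $2\|S\|^2-\|Y\|^2$ is conserved.

Now consider Nahm's equations for $(T_1,T_2,T_3)\in\kk\times\p\times\p$:
\begin{equation}\label{eq:nahm}
\dot T_1=[T_3,T_2],\qquad\dot T_2=[T_3,T_1],\qquad\dot T_3=[T_1,T_2].
\end{equation}
A direct computation shows that (\ref{eq:nahm}) is equivalent to (\ref{eq:N}) in two ways:
$$
(S,Y)=(T_3,\,T_1+T_2)\ \mbox{ for }R=G,\qquad(S,Y)=(iT_1,\,T_2+iT_3)\ \mbox{ for }R=K_\C.
$$

We shall use the following fact:
\begin{equation}\label{eq:normal}
\mbox{if $\xi$ is Hermitian and both $u$ and $e^\xi\cdot u$ are normal, then $[\xi,u]=0$.}
\end{equation}
Indeed $s\mapsto\|e^{s\xi}\cdot u\|^2$ is critical at $0$ and $1$ by (\ref{eq:moment}), and it is strictly convex unless $[\xi,u]=0$.

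For $\tau\in\s$, let $\phi_\tau(m)=\lim_{t\to\infty}\|\tau\|\big(d(m,Ke^{t\tau})-t\|\tau\|\big)$ be the Busemann function. Let $P(\tau)$ be the parabolic subgroup of those $q\in R$ for which $e^{t\tau}qe^{-t\tau}$ stays bounded as $t\to+\infty$. The following facts are standard (see \cite{KLM}). The function $\phi_\tau$ is smooth and convex, and $\|\nabla\phi_\tau\|=\|\tau\|$. The group $P(\tau)$ is transitive on $\X$ and preserves $\phi_\tau$ up to additive constants. The curves $Ke^{t\tau}q$, $q\in P(\tau)$, are the integral curves of $-\nabla\phi_\tau$.

\subsection{Behaviour at infinity}

\begin{lem}\label{lem:comparison}
Let $U$ be any smooth convex function on $\X$. Let $c_1,c_2$ be curves on $[0,t_1]$ with $\|\ddot c_1-\nabla U(c_1)\|+\|\ddot c_2-\nabla U(c_2)\|\leq Ce^{-\alpha t}$, where $\alpha>0$. Then $\delta=d(c_1,c_2)$ satisfies $\delta\leq\max(\delta(0),\delta(t_1))+C\alpha^{-2}$.
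\end{lem}

\pf The distance is convex on $\X\times\X$, and $U$ is convex along the geodesic from $c_1(t)$ to $c_2(t)$. So $\ddot\delta\geq-Ce^{-\alpha t}$ wherever $\delta>0$. Thus $\delta+C\alpha^{-2}e^{-\alpha t}$ is convex on each interval where $\delta>0$.\fin

\begin{lem}\label{lem:decay}
Let $(S,Y)$ be a solution of (\ref{eq:N}) on $[0,\infty)$.
\begin{enumerate}
\item Suppose that $Y(t)=r(t)\cdot v_0+O(e^{-\alpha t})$, with $\alpha>0$ and $r(t)$ in a compact subset of $R$. Then $\|Y\|$ is non-increasing, and $(S,Y)$ converges exponentially fast. In the limit, $Y_\infty$ is a normal element of $Rv_0$.
\item Suppose that the curve $c$ stays at bounded distance from a ray $Ke^{t\tau}a$, and that $e^{t\tau}a\cdot v\to v_0$. Then the first point applies, and $(S_\infty,Y_\infty)\in R(\tau,v_0)$. If $v_0$ is normal, then $(S_\infty,Y_\infty)\in K(\tau,v_0)$.
\end{enumerate}
\end{lem}

\pf 1. Since $Y$ is bounded, so is $S$. The bounded function $f=\frac12(S,[Y,Y^*])$ satisfies
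$$
f=\tfrac14\tfrac{d}{dt}\|Y\|^2,\qquad\dot f=\|\dot S\|^2+\|\dot Y\|^2.
$$
Put $Y'=r\cdot v_0$. By (\ref{eq:moment}), $[Y',Y'^*]$ is orthogonal to the centralizer of $Y'$ in ${\rm Lie}(R)$. The distance from $S$ to this centralizer is at most $C\|[S,Y']\|$, because $r$ stays in a compact set. Therefore
$$
|f|\leq C\|[S,Y']\|\,\|[Y',Y'^*]\|+Ce^{-\alpha t}\leq C'\dot f+C'e^{-\alpha t}.
$$
As $f$ is bounded and non-decreasing, $\liminf\dot f=0$. So $f\leq0$ tends to $0$, and the inequality shows that it does so exponentially fast. Then $(S,Y)$ converges exponentially fast, since $\int_t^{t+1}(\|\dot S\|+\|\dot Y\|)\leq\sqrt{2|f(t)|}$. The limit is a stationary point of (\ref{eq:N}), so $Y_\infty$ is normal.

2. We have $g(t)=r(t)e^{t\tau}a$ with $r(t)$ in a compact set, and $e^{t\tau}a\cdot v$ converges exponentially fast. So the first point applies. Choose $t_k\to\infty$ such that $r(t_k)\to r_\infty$. Then $Y_\infty=r_\infty\cdot v_0$.

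Since $\dot r=Sr-r\tau$, the matrices $r(t_k+t)$ converge to $e^{tS_\infty}r_\infty e^{-t\tau}$, which is therefore bounded for $t\in\R$. The operator $A\mapsto S_\infty A-A\tau$ is self-adjoint, so it must kill $r_\infty$. Thus $S_\infty=r_\infty\cdot\tau$. For the last claim, write $r_\infty=ke^\xi$ and apply (\ref{eq:normal}) to $\tau$ and $v_0$.\fin

\subsection{A free boundary problem}

\begin{prop}\label{prop:existence}
Let $\tau\in\s$ and $a\in R$, and put $\phi(m)=\phi_\tau(ma^{-1})$. Suppose that $e^{t\tau}a\cdot v$ tends to a normal matrix $v_0$, and that
\begin{equation}\label{eq:star}
\mbox{for every $\delta>0$, the function $\phi+\delta\sqrt U$ is bounded below on $\X'$.}
\end{equation}
Then there is a sequence $(S_k,Y_k)$ of solutions of (\ref{eq:N}) on $[0,\infty)$ such that:
\begin{itemize}
\item each one converges exponentially fast to a point of $K(\tau,v_0)$, and $\|Y_k\|$ is non-increasing;
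\item the $Y_k(0)$ form a bounded sequence in $R'v$, and $\pi_\h(S_k(0))\to0$.
\end{itemize}
\end{prop}

\pf Let $c_0(t)=Ke^{t\tau}a$ and $U_0=\frac14\|v_0\|^2$. The matrices $g\cdot v$ have the same eigenvalues as the normal matrix $v_0$, so $U\geq U_0$ by Schur's inequality. Along $c_0$, both $U-U_0$ and $\nabla U$ decay exponentially.

Fix $\epsilon\in(0,1]$ and $t_1\geq1$. Among the $H^1$ curves on $[0,t_1]$ with $c(0)\in\X'$ and $c(t_1)=c_0(t_1)$, we minimize
$$
I=\tfrac\epsilon2d(o,c(0))^2+\phi(c(0))+J,\qquad J=\int_0^{t_1}\Big(\tfrac12\|\dot c+\nabla\phi\|^2+U-U_0\Big)dt.
$$
Up to a constant, $I$ equals $\frac\epsilon2d(o,c(0))^2+\int(\frac12\|\dot c\|^2+U)$. So a minimizer $c$ exists, and it solves $\ddot c=\nabla U$. The component of $\dot c(0)$ tangent to $\X'$ has norm $\epsilon\,d(o,c(0))$. If we choose the lift with $g(0)\in R'$, this component is $\pi_\h(S(0))$.

The constants below depend neither on $\epsilon$ nor on $t_1$. Comparing $c$ with the curve that goes from $o$ to $c_0(1)$ in unit time and then follows $c_0$, we get $I\leq C$. From $\|\nabla U\|\leq4U$ we get $|\frac d{dt}\sqrt U|\leq U+\|\dot c\|^2$, and hence
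$$
\sqrt{U(c(0))}\leq\int_0^1\big(\sqrt U+U+\|\dot c\|^2\big)dt\leq C_1(1+J).
$$
Condition (\ref{eq:star}) with $\delta=1/(2C_1)$ now gives $\phi(c(0))\geq-J/2-C$. It follows that $\epsilon\,d(o,c(0))^2+J\leq C$. In particular
\begin{equation}\label{eq:bounds}
\|Y(0)\|\leq C,\qquad\|\pi_\h(S(0))\|\leq C\sqrt\epsilon.
\end{equation}

Keep $\epsilon$ fixed and let $t_1\to\infty$. The points $c(0)$ stay bounded, so Lemma \ref{lem:comparison} bounds $d(c,c_0)$ independently of $t_1$. On $[0,1]$ the acceleration and $\int\|\dot c\|^2$ are bounded, hence so is $\dot c(0)$. A subsequence therefore converges to a solution on $[0,\infty)$, which stays at bounded distance from $c_0$ and satisfies (\ref{eq:bounds}). Apply Lemma \ref{lem:decay} to it, and take $\epsilon=1/k$.\fin

\subsection{Semistable points}\label{sec:ss}

Here $R=K_\C$. Choose Cartan subalgebras $\tg_H\subset\tg$ of $\kk_H\subset\kk$, and let $W$ be the Weyl group of $K$. Fix $\tau\in i\tg$, and put $P=P(\tau)$. To a flag $F=kP\in K_\C/P$, with $k\in K$, we attach the function $\phi_F(m)=\phi_\tau(mk)$. Its gradient at $o$ is $-k\cdot\tau$. For $h\in K_\C$, the function $\phi_{hF}(m)-\phi_F(mh)$ is constant.

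For $\gamma\in i\kk$, define the slope
$$
\slope(F,\gamma)=\lim_{s\to\infty}\tfrac1s\phi_F(Ke^{s\gamma})=\sup_{s>0}\tfrac1s\phi_F(Ke^{s\gamma}).
$$
It is lower semicontinuous in $F$. If $\gamma\in i\tg$ and $F\in P(\gamma)wP/P$ with $w\in W$, then
\begin{equation}\label{eq:slope}
\slope(F,\gamma)=-(\gamma,w\tau)=\lim_{t\to\infty}\tfrac1t\phi_\gamma(Ke^{t\,k\cdot\tau}).
\end{equation}
Indeed, write $k=qwq'$ with $q\in P(\gamma)$ and $q'\in P$. The factors $q,q'$ change both functions by bounded amounts, and $\phi_\tau(Ke^\xi)=-(\tau,\xi)$ for $\xi\in i\tg$. By conjugation, the two outer terms of (\ref{eq:slope}) agree for all $\gamma\in i\kk$.

\begin{defi}
A pair $(F,\beta)\in K_\C/P\times\p_\C$ is {\em semistable} if $\slope(F,\gamma)\geq0$ for every $\gamma\in i\kk_H$ such that $\beta\in\p_\C^{\gamma\leq0}$.
\end{defi}

Let $\Gamma_K\subset i\tg_H$ be a system of edges for the weights of $\g_\C$. For $(\gamma,w)\in\Gamma_K\times W$, put
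$$
Z_{\gamma,w}=K_H\cdot\big(\overline{P(\gamma)wP/P}\times\p_\C^{\gamma\leq0}\big).
$$
This set is Zariski closed, since the product in parentheses is stable under the parabolic subgroup $P(\gamma)\cap R'$ of $R'$.

\begin{lem}\label{lem:ss}
\begin{enumerate}
\item $(F,\beta)$ is semistable if and only if $(\gamma,w\tau)\leq0$ for all $(\gamma,w)\in\Gamma_K\times W$ such that $(F,\beta)\in Z_{\gamma,w}$.
\item In that case (\ref{eq:star}) holds for $\phi=\phi_F$ and $v=\beta$.
\end{enumerate}
\end{lem}

\pf 1. Necessity follows from (\ref{eq:slope}) and semicontinuity. Conversely, let $\gamma\in i\kk_H$ satisfy $\beta\in\p_\C^{\gamma\leq0}$. Conjugating by $K_H$, we may assume that $\gamma\in i\tg_H$. Let $F\in P(\gamma)wP/P$. Write $\gamma$ as a non-negative combination of elements $\gamma_l\in\Gamma_K$ in the closure of its cone. Then $\g_\C^{\gamma\leq0}\subset\g_\C^{\gamma_l\leq0}$, so $(F,\beta)\in Z_{\gamma_l,w}$. Hence $\slope(F,\gamma)=-(\gamma,w\tau)\geq0$.

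2. Consider the $\tau'\in i\tg$ that satisfy $P(\tau')\supset P$ and the inequalities of the first point. They form a rational polyhedral cone containing $\tau$. By the argument just given, $(kP(\tau'),\beta)$ is semistable for each such $\tau'$. By the Iwasawa decomposition, $\phi_{\tau'}$ depends linearly on $\tau'$ in this cone. So we may assume that $-(\tau,\cdot)$ is an integral weight. Then $\phi_F(Kh)=\log\|hu\|$, where $u$ is a unit extremal vector of an irreducible representation of $K_\C$.

Every one-parameter subgroup of $R'$ is conjugate, within its own parabolic subgroup, to one with a Hermitian generator. Semistability thus implies that no one-parameter subgroup drives $(u,\beta)$ to a point of $\{0\}\times\p_\C$. We now use the Hilbert--Mumford criterion \cite{Kempf}: a closed invariant subvariety that meets an orbit closure is reached along a one-parameter subgroup. Hence $\overline{R'(u,\beta)}$ is disjoint from $\{0\}\times\p_\C$.

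Some polynomial is therefore equal to $1$ on the first set and to $0$ on the second. This gives $1\leq C\|hu\|(1+\|h\cdot\beta\|)^D$ for all $h\in R'$ with $\|hu\|\leq1$. So $\phi_F(Kh)\geq-D\log(1+\|h\cdot\beta\|)-C'$ on $R'$, which implies (\ref{eq:star}).\fin

\section{Proofs of the main results}

\subsection{Proof of Theorem A}\label{sec:proofA}

A cell is a connected open subset of a vector space, so any two of its points are joined by a polygonal path. We may thus work in the setting of \S\ref{sec:moving}. We must show that $M(z+n)$ and $M(z+v+n)$ are homeomorphic, for each nilpotent $n\in\lv$.

Choose $a>\kappa\max_t\rho(z_t)$. Take $\eta$ as in Proposition \ref{prop:lift}, on a neighbourhood $\U$ of $E$ where $\kappa\rho(j)<a$. Through $dj$, the map $\Xi_0=\psi+[\eta,j]$ is a vector field on $\U$. Let $\chi$ be a smooth function equal to $0$ on $[0,a]$ and to $1$ on $[2a,\infty)$. Put
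$$
\Xi=\Xi_0-\chi(\|j\|)\,\frac{(\Xi_0,j)}{\|j\|^2}\,\mathcal E(j).
$$
This field again has the form $\psi+[\eta',j]$, and it preserves $\|j\|$ where $\|j\|\geq2a$.

The integral curve of $\Xi$ through $[g,y]$ is $t\mapsto[u(t)g,y+tv]$, where $\dot u=\eta'u$ and $u(0)=1$. So a curve starting at $[g,z+n]\in E$ stays in $E$ for $t\leq1$, and $\|j\|$ is bounded along it. By Lemma \ref{lem:proper}, it is defined on all of $[0,1]$. The same holds backwards from $t=1$. The time-one map is therefore a homeomorphism
$$
\hat\m\cap G[1,z+n]\longrightarrow\hat\m\cap G[1,z+v+n].
$$
On the part of $E$ lying over a fixed $z_t$, the map $j$ is proper. It is also injective there, by uniqueness of the Jordan decomposition. So it identifies these two spaces with $M(z+n)$ and $M(z+v+n)$.\fin

\subsection{Proof of Theorem B}

Let $\Ch$ be a chamber of $G$; for the pair of \S\ref{sec:shift} we use $\tilde\Ch\times(-\Ch)$. We recall some facts from \cite{Weinstein}. For $\mu$ in the open subset $K\Ch$ of $\kk$, the map $\ad\mu$ is invertible on $\p$. For $\xi\in\p$, the $\p$-component $\sinh(\ad\xi)\mu$ of $e^\xi\cdot\mu$ has norm at least $\|[\xi,\mu]\|$. It follows that $G\times_KK\Ch\to G\Ch$ is a diffeomorphism onto an open set, and that $G\mathcal K$ is closed in $\g$ for every compact $\mathcal K\subset\Ch$.

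Let $\pp:G\Ch\cap\m\to\Ch$ be the natural continuous map. Its domain is semi-algebraic, so it has finitely many components. Let $\Omega$ be one of them. We use two known results.

\begin{itemize}
\item[(L)] \cite[Theorems 2.2 and 5.1]{Knop}, based on \cite{Sjamaar}. In a Hamiltonian $K$-manifold, each point has a $K$-stable open neighbourhood on which the map to the Weyl chamber has convex image, has connected fibres, and is open onto its image.
\item[(G)] A special case of the main theorem of \cite{BK}. Let $f$ be a continuous proper map from a connected Hausdorff space to a convex subset of a vector space. Suppose that each point has an open neighbourhood which $f$ maps homeomorphically onto a convex set. Then any two points are joined by a path which $f$ maps monotonically onto a segment.
\end{itemize}

{\em Step 1: local convexity.} Call an open subset of $\Omega$ {\em good} if the restriction of $\pp$ to it has the three properties in (L). Consider the moment map $\Phi[g,X]=g\cdot X$ of $T^*(G/H)=G\times_H\m$. The set $N=\Phi^{-1}(K\Ch)$ is a submanifold, and $\Phi^{-1}(G\Ch)=G\times_KN$. The space $T_yN$ is the symplectic orthogonal of $\p\cdot y$, which is symplectic because $\ad\Phi(y)$ is invertible on $\p$. So $N$ is a Hamiltonian $K$-manifold, and
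$$
N/K\simeq\Phi^{-1}(G\Ch)/G\simeq(G\Ch\cap\m)/H.
$$
The quotient map by $H$ is open and has connected fibres. Hence, by (L), the good sets cover $\Omega$.

\smallskip
Let $q:\Omega\to Q$ be the quotient by the connected components of the fibres of $\pp$, and let $\bar\pp:Q\to\Ch$ be the induced map.

\smallskip
{\em Step 2: $q$ is open.} Let $O'$ be the saturation of an open set $O$, and let $O''\supset O$ be the interior of $O'$. If $\U$ is good, then $\U\cap\pp^{-1}(\pp(\U\cap O''))$ is open and contained in $O'$, hence in $O''$. So each fibre of $\pp\vert_\U$ either lies in $O''$ or misses it. Thus $O''$ meets each fibre of $\pp$ in an open and closed subset. It is therefore saturated, and $O'=O''$.

Consequently, for good $\U$, the set $q(\U)$ is open and $\bar\pp$ maps it homeomorphically onto the convex set $\pp(\U)$.

\smallskip
{\em Step 3: $\bar\pp$ is proper and $Q$ is Hausdorff.} Let $\mathcal K\subset\Ch$ be compact and $a>\kappa\max_{\mathcal K}\rho$. The set $\Omega_{\mathcal K,a}=\Omega\cap G\mathcal K\cap B_a$ is compact. By Corollary \ref{coro:retract}, its image under $q$ is $\bar\pp^{-1}(\mathcal K)$. So $\bar\pp$ is proper.

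Since $q$ is open, it remains to show that the equivalence relation is closed. Let $X_k\to X$ and $X_k'\to X'$ in $\Omega$, with $q(X_k)=q(X'_k)$. Choose $\mathcal K$ and $a$ as above so that $\Omega_{\mathcal K,a}$ contains all these points. By Corollary \ref{coro:retract}, the class of $X_k$ meets $B_a$ in a compact connected set. A subsequence of these sets converges for the Hausdorff distance in $\Omega_{\mathcal K,a}$. The limit is connected, lies in one fibre of $\pp$, and contains $X$ and $X'$. So $q(X)=q(X')$.

\smallskip
{\em Step 4: conclusion.} By (G), the set $\pp(\Omega)$ is convex and the fibres of $\bar\pp$ are connected. These fibres are also discrete, so $\bar\pp$ is injective. This means that the fibres of $\pp\vert_\Omega$ are connected.

By properness, $\pp(\Omega)$ is closed in $\Ch$. The wall forms are imaginary on $\tg$, so the cells are relatively open convex rational cones, and $\Ch$ is a union of cells. The integral curves of \S\ref{sec:proofA} that start in $\Omega$ stay in $\Omega$. Hence $\pp(\Omega)$ is a union of cells. Its closure is then a convex finite union of rational polyhedral cones, so it is itself such a cone.\fin

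\subsection{Proof of Theorem C}

Let $x=\mu+\nu$ with $\mu\in\kk$, $\nu\in\p$ and $[\mu,\nu]=0$. Conjugating by $K$, we assume that $\mu\in\tg$, and we apply \S\ref{sec:ss} with $\tau=i\mu$. The set $V^-(x)$ is $P$-stable. It is Zariski closed, since the orbit of the normal matrix $\nu$ is closed by the Kempf--Ness theorem. So
$$
Z(\mu,\nu):=\{(gP,\beta)\,;\ \beta\in g\cdot V^-(x)\cap\m_\C\}
$$
is a closed $(K_H)_\C$-stable subvariety of $K_\C/P\times\p_\C$.

\begin{theo}\label{theo:C}
The following conditions are equivalent.
\begin{enumerate}
\item $M(x)\neq\emptyset$.
\item $Z(\mu,\nu)$ contains a semistable point.
\item There is $(kP,\beta)\in Z(\mu,\nu)$, with $k\in K$, such that $\pi_\h\big(k\cdot\mu+\frac i2[\beta,\beta^*]\big)=0$.
\end{enumerate}
\end{theo}

\pf $1\Rightarrow2$. Let $v\in M(x)$ and $a\cdot v=x$. Apply Proposition \ref{prop:existence} with $R=G$ and $\tau=0$, for which (\ref{eq:star}) is trivial. The solutions obtained satisfy $2\|S_k\|^2=\|Y_k\|^2-\|x\|^2$, so they are uniformly bounded. A subsequence converges on compact intervals to a bounded solution $(S,Y)$ that satisfies the same identity. We have $S(0),Y(0)\in\m$, and $Y$ stays in a compact subset of the closed orbit $Gx$.

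By the first point of Lemma \ref{lem:decay} and (\ref{eq:normal}), this solution converges exponentially fast, with $Y_\infty\in Kx$. The identity then gives $S_\infty=0$. We have thus found a solution of (\ref{eq:nahm}) that starts in $\m^3$ and converges exponentially fast to a point of $K(\mu,\nu,0)$.

Now read it with $R=K_\C$. We get a curve $c$ starting at $o$, for the potential $U$ attached to $\beta=T_2(0)+iT_3(0)\in\m_\C$. Its acceleration decays exponentially. By Lemma \ref{lem:comparison} for the zero potential, the geodesics from $o$ to $c(t_1)$, parametrized by $[0,t_1]$, stay at uniformly bounded distance from $c$. Letting $t_1\to\infty$, we find a ray $Ke^{t\tau'}$ at bounded distance from $c$.

Then $e^{t\tau'}\cdot\beta$ is bounded, so it has a limit $\beta_0$, and $\beta-\beta_0\in\p_\C^{\tau'<0}$. By the second point of Lemma \ref{lem:decay}, $(\tau',\beta_0)=ke^\xi\cdot(i\mu,\nu)$ for some $k\in K$ and $\xi\in i\kk$. By (\ref{eq:normal}), $\xi$ commutes with $\mu$. So $\tau'=k\cdot i\mu$ and $(kP,\beta)\in Z(\mu,\nu)$.

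Let $\gamma\in i\kk_H$ satisfy $\beta\in\p_\C^{\gamma\leq0}$. Then $U$ is non-increasing along each curve $Ke^{s\gamma}q$ with $q\in P(\gamma)$. Hence $(\nabla\phi_\gamma,\nabla U)\geq0$ everywhere, and $\phi_\gamma\circ c$ is convex. Its derivative at $0$ is $-(\gamma,iT_1(0))=0$, so it is bounded below. By (\ref{eq:slope}), $\slope(kP,\gamma)\geq0$. Thus $(kP,\beta)$ is semistable.

\smallskip
$2\Rightarrow1$. Let $(gP,\beta)\in Z(\mu,\nu)$ be semistable. We may choose $g$ so that $g^{-1}\cdot\beta\in\nu+\p_\C^{\,i\mu<0}$. By Lemma \ref{lem:ss}, Proposition \ref{prop:existence} applies with $R=K_\C$, $\tau=i\mu$, $a=g^{-1}$, $v=\beta$ and $v_0=\nu$. It gives a sequence of solutions of (\ref{eq:nahm}), each converging exponentially fast to a point of $K(\mu,\nu,0)$.

For each of them, $X=T_1+T_2$ satisfies $\dot X=[T_3,X]$ with $T_3$ integrable. Hence $X(0)\in Gx$. Along the sequence, $T_2(0)$ is bounded and lies in $\m$, while $\pi_\h(T_1(0))\to0$. Moreover $\|T_1(0)\|^2=\|T_2(0)\|^2-b(x,x)$ is bounded. As $Gx$ is closed, any limit point of the $X(0)$ belongs to $M(x)$.

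\smallskip
$2\Leftrightarrow3$. Let $(F,\beta)\in Z(\mu,\nu)$, and let $U$ be the potential of $\beta$. For $h\in(K_H)_\C$, write $h\cdot(F,\beta)=(k'P,\beta')$ with $k'\in K$. The gradient at $Kh$ of the convex function $(\phi_F+U)\vert_{\X'}$ is
$$
-i\,\pi_\h\big(k'\cdot\mu+\tfrac i2[\beta',\beta'^*]\big).
$$
If $(F,\beta)$ satisfies condition 3, this function has a minimum at $o$. So $\phi_F$ is bounded below along every ray of $\X'$ on which $U$ is bounded, and $(F,\beta)$ is semistable.

Conversely, if $(F,\beta)$ is semistable, then $\phi_F+U/2$ is bounded below on $\X'$ by Lemma \ref{lem:ss}. Ekeland's principle gives a minimizing sequence $Kh_l$ for $\phi_F+U$ along which the gradient tends to $0$. The sequence $h_l\cdot\beta$ is bounded, and any limit point of $h_l\cdot(F,\beta)$ satisfies condition 3.\fin

To obtain Theorem C, apply $1\Leftrightarrow3$ to the point $(\tilde x,-x)$ of \S\ref{sec:shift}. Using the diagonal action, we may take $k=(\tilde k,1)$. The elements of $\m_\C$ are the pairs $(\beta,-\pi(\beta))$, and $V^-(-x)=-V^+(x)$. Condition 3 is then the condition of Theorem C.

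\section{Inequalities for closed orbits}\label{sec:inequalities}

\begin{theo}\label{theo:inequalities}
Let $\mu\in\tg$ and $\nu\in\p$ commute. Then $M(\mu+\nu)\neq\emptyset$ if and only if $Z(\mu,\nu)$ has an irreducible component $Z'$ such that
$$
(\gamma,w(i\mu))\leq0\quad\mbox{for all }(\gamma,w)\in\Gamma_K\times W\mbox{ with }Z'\subset Z_{\gamma,w}.
$$
\end{theo}

\pf By Lemma \ref{lem:ss}, the non-semistable locus is the union of the finitely many closed sets $Z_{\gamma,w}$ with $(\gamma,w(i\mu))>0$. An irreducible variety lies in this union if and only if it lies in one of its members. Now apply Theorem \ref{theo:C}.\fin

For elliptic orbits, $Z(\mu,0)$ and the sets $Z_{\gamma,w}$ depend only on the signs of the weights of $\g_\C$ at $i\mu$. Once these signs are fixed, the solution set is a union of convex polyhedral cones, one for each irreducible component.

\medskip
\noindent{\em Proof of Corollary D :} Let $\mu+\nu$ and $\mu'+\nu'$ lie in the same stratum of $\cc$, and suppose that the imaginary parts of the wall forms have the same signs at both points. The segment from $\mu'+\nu'$ to $\mu+\nu'$ stays in this stratum. By Theorem A, we may assume that $\mu'=\mu$. After conjugation by $K$, we also assume that $\mu\in\tg$.

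Let $\mathfrak a\subset\cc\cap\p$ be the common kernel of the wall forms that vanish on the stratum. The definition of $Z(\mu,\zeta)$ makes sense for $\zeta\in\mathfrak a_\C$. Let $\Sigma\subset\mathfrak a_\C$ be the set of $\zeta$ for which it contains a semistable point. By Lemma \ref{lem:ss} and Chevalley's theorem, $\Sigma$ is constructible.

Suppose that $M(\mu+\nu)\neq\emptyset$ and $M(\mu+\nu')=\emptyset$. By Theorems A and \ref{theo:C}, $\Sigma$ contains a neighbourhood of $\nu$ in $\mathfrak a$, and its complement contains a neighbourhood of $\nu'$ in $\mathfrak a$. Both are then Zariski dense in $\mathfrak a_\C$, which is impossible for disjoint constructible sets.\fin

\section{Examples: pseudo-unitary groups}\label{sec:examples}

\subsection{The Horn problem for $U(p,q)$}

Take $H=U(p,q)$, embedded diagonally in $U(p,q)^s$. For $x=(x_1,\ldots,x_s)$, the set $M(x)$ consists of the solutions of $X_1+\cdots+X_s=0$ with $X_l$ conjugate to $x_l$. For $\Gamma$ we may take the vectors with entries in $\{0,1\}$, together with $(-1,\ldots,-1)$. In terms of the complex eigenvalues $\lambda^l_a$ of $x_l$, the walls are
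$$
\lambda^l_a=\lambda^l_{a'}\qquad\mbox{and}\qquad\sum_{l=1}^s\sum_{a\in I_l}\lambda^l_a=0,\quad|I_1|=\cdots=|I_s|.
$$
By Theorem A, these equalities of Horn type are the only walls, for every signature and for all conjugacy classes, diagonalizable or not.

\subsection{A non-convex projection}

Let $\wG=U(2,1)$ preserve the Hermitian form ${\rm Diag}(1,-1,1)$, and let $G=U(1,1)$ act on the first two coordinates. We consider the chambers
$$
\tilde\Ch=\{i\,{\rm Diag}(\lambda_1,\lambda_2,\lambda_3)\,;\ \lambda_1>\lambda_2>\lambda_3\},\qquad\Ch=\{i\,{\rm Diag}(a_1,a_2)\,;\ a_1>a_2\}.
$$
Assume that no $a_k$ equals any $\lambda_l$. The elements of $\tilde\g$ above $i\,{\rm Diag}(a_1,a_2)$ are the matrices $iA$, where
$$
A=\begin{pmatrix}a_1&0&u\\0&a_2&v\\\bar u&-\bar v&c\end{pmatrix},\qquad u,v\in\C,\ c\in\R.
$$
We have
$$
f(t):=\frac{\det(t-A)}{(t-a_1)(t-a_2)}=t-c-\frac{|u|^2}{t-a_1}+\frac{|v|^2}{t-a_2}.
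$$
Put $\chi(t)=\prod_l(t-\lambda_l)$. Comparing residues, we can solve $\det(t-A)=\chi(t)$ if and only if $\chi(a_1)<0$ and $\chi(a_2)<0$.

The eigenvector $(\frac u{\lambda_l-a_1},\frac v{\lambda_l-a_2},1)$ has Hermitian square
$$
f'(\lambda_l)=\frac{\chi'(\lambda_l)}{(\lambda_l-a_1)(\lambda_l-a_2)}.
$$
The matrix $iA$ lies in the prescribed orbit exactly when these three numbers have signs $+,-,+$, that is, when no $\lambda_l$ lies between $a_2$ and $a_1$. Hence $(\lambda,a)\in\Pi(\tilde\Ch,\Ch)$ if and only if
$$
\boxed{\lambda_1>a_1>a_2>\lambda_2}\qquad\mbox{or}\qquad\boxed{\lambda_3>a_1>a_2}
$$
(compare the interlacing rules for discrete series in \cite{He}). For $\lambda=(3,0,-3)$, the points $a=(2,1)$ and $a=(-4,-5)$ occur, but their midpoint does not. So the convexity in Theorem \ref{theo:paradan} does not extend to general chambers, even for the projection of a single orbit.

\end{document}
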